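\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}

\title[Minimal nodal counts on Hamming graphs]{Minimal nodal counts at the top of the spectrum of Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Laplace eigenfunction of the $n$-dimensional hypercube with eigenvalue $2(n-1)$, $n\geq 3$, has at least $2^{n-3}+2$ strong nodal domains. The bound known before was $n$. A construction shows that the new bound is optimal up to a factor $4/3+o(1)$. We also prove that, for the largest eigenvalue of the ternary Hamming graph, the minimal number of strong nodal domains is exactly three in every dimension $n\geq 2$. These were the two open cases of the problem of minimizing the number of strong nodal domains in an eigenspace of a Hamming graph. The exponential bound is obtained by trapping a nodal domain in each of $2^{n-3}$ disjoint cubes.
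\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the sign pattern of Laplace eigenfunctions on Hamming graphs. The Hamming graph $H(n,q)$ has vertex set $(\Z/q)^n$, two vertices being adjacent when they differ in exactly one coordinate. For $q=2$ it is the hypercube. Its Laplacian
\[
Lf(x)=\sum_{y\sim x}\big(f(x)-f(y)\big)
\]
has eigenvalues $qi$, for $i\in\{0,\dots,n\}$. Eigenfunctions are real valued and not identically zero.

\subsection{Nodal domains on Hamming graphs}
A \emph{strong nodal domain} of a function $f$ is a connected component of the subgraph induced by $\{f>0\}$ or of the subgraph induced by $\{f<0\}$. We use no other notion, so we simply say \emph{nodal domain}. The discrete Courant theorem \cite{DGLS} bounds the number of nodal domains of an eigenfunction from above. In the other direction, for $1\leq i\leq n$, let
\[
m(n,q,i)
\]
be the least number of nodal domains of an eigenfunction of $H(n,q)$ with eigenvalue $qi$. Such a function has sum zero, so that $m(n,q,i)\geq 2$.

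The problem of finding this number was raised for the hypercube by B\i y\i ko\u{g}lu, Hordijk, Leydold, Pisanski and Stadler \cite{BHLPS}, and for $q\geq 3$ by Valyuzhenich and Vorob'ev, see \cite[Problems 2 and 3]{VV}. It was proved in \cite{BHLPS} that $m(n,2,i)=2$ for $i\leq n/2$, and conjectured that this holds for all $i\leq n-2$. The range was extended to about $2n/3$ in \cite{VV}, and the conjecture was recently proved by He and Zhao \cite{HZ}. The top eigenspace of the hypercube is spanned by the parity function, whence $m(n,2,n)=2^n$. For $q\geq 3$, it is shown in \cite{VV} that $m(n,q,i)=2$, except possibly when $q=3$ and $i=n$.

Two cases are thus left: $m(n,2,n-1)$ and $m(n,3,n)$. For the first one, the best lower bound we know of in the literature is
\[
m(n,2,n-1)\geq n\qquad (n\geq 3),
\]
see \cite[Theorem 5]{BHLPS}. We show that the true order of growth is the largest possible one, that of the number of vertices.

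\begin{thm}\label{thm cube}
For every $n\geq 3$,
\[
\frac{2^n}{8}+2\;\leq\; m(n,2,n-1)\;\leq\;\frac{2^n}{6}+2^{n/3}.
\]
Moreover, the sequence $2^{-n}m(n,2,n-1)$ is non-increasing. In particular, there is a constant $c\in[\frac18,\frac16]$ such that $m(n,2,n-1)\sim c\,2^n$ as $n\to\infty$.
\end{thm}

We do not determine the value of $c$.

\subsection{Existence of many small nodal domains}
The lower bound comes from nodal domains of two prescribed shapes, and for these we obtain the exact minimum.

\begin{defn}
A nodal domain is \emph{small} if it is a single vertex or a single edge.
\end{defn}

\begin{thm}\label{thm small}
Let $n\geq 3$. Every eigenfunction of $H(n,2)$ with eigenvalue $2(n-1)$ has at least $2^{n-3}$ small nodal domains, and at least $2^{n-3}+2$ nodal domains in total. For every $n\geq 4$, some such eigenfunction has exactly $2^{n-3}$ small nodal domains.
\end{thm}

No genericity is assumed: the eigenfunction may vanish at some vertices. The idea is to cut the hypercube into $2^{n-3}$ parallel cubes of dimension three, in directions chosen according to the eigenfunction, and to show that each cube contains a whole nodal domain. This is Proposition \ref{barrier}.

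\subsection{The ternary Hamming graph}
In the second remaining case the value two is also impossible, but the minimum does not grow with the dimension.

\begin{thm}\label{thm ternary}
For every $n\geq 2$ we have $m(n,3,n)=3$. The minimum is attained by an eigenfunction which vanishes nowhere.
\end{thm}

Since $m(1,3,1)=2$, this completes the solution of \cite[Problem 3]{VV}. Together with \cite{BHLPS,HZ,VV}, our results give, for $n\geq 3$ and $1\leq i\leq n$,
\[
m(n,q,i)=
\begin{cases}
2^n & \text{if } q=2,\ i=n,\\
(c+o(1))\,2^n & \text{if } q=2,\ i=n-1,\\
3 & \text{if } q=3,\ i=n,\\
2 & \text{in all other cases.}
\end{cases}
\]
The proofs of Theorems \ref{thm cube}, \ref{thm small} and \ref{thm ternary} do not depend on these earlier results.

\subsection{Organization of the paper}
In Section \ref{section cube}, we restate the hypercube problem in terms of linear forms and deduce Theorems \ref{thm cube} and \ref{thm small} from Propositions \ref{barrier} and \ref{recursion}. These are proved in Section \ref{section props}. Section \ref{section ternary} treats the ternary case. Section \ref{section comments} contains questions and comments on related work.

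\section{Linear forms on the hypercube and proof of the main result}\label{section cube}

In this section we identify the vertex set of $H(n,2)$ with $Q_n=\{-1,1\}^n$.

\subsection{The graph of sign changes}
The monomials $\prod_{j\in S}x_j$, for $S\subset\{1,\dots,n\}$, form a basis of eigenfunctions, with eigenvalues $2|S|$. Put $\chi(x)=x_1\cdots x_n$. The eigenfunctions with eigenvalue $2(n-1)$ are then exactly the functions
\[
f=\chi g,\qquad g(x)=a_1x_1+\dots+a_nx_n,\qquad (a_1,\dots,a_n)\neq 0.
\]

\begin{defn}
For a function $g$ on $Q_n$, let $\Gamma_g$ be the graph with vertex set $\{g\neq 0\}$ whose edges are the edges $xx'$ of the hypercube with $g(x)g(x')<0$. We write $\kappa(g)$ for its number of connected components.
\end{defn}

Since $\chi$ changes sign along every edge, adjacent vertices satisfy $f(x)f(x')>0$ if and only if $g(x)g(x')<0$. Therefore \emph{the nodal domains of $f=\chi g$ are the connected components of $\Gamma_g$}.

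Permutations and sign changes of the coordinates are automorphisms of the hypercube and preserve $\chi$ up to sign. When counting nodal domains we may thus assume that
\begin{equation}\label{ordered}
a_1\geq a_2\geq\dots\geq a_n\geq 0,\qquad a_1>0.
\end{equation}

\subsection{Counting nodal domains}
For $y\in Q_{n-3}$, consider the three-dimensional cube
\[
C_y=Q_3\times\{y\}\subset Q_n.
\]
These $2^{n-3}$ cubes partition $Q_n$. The lower bounds follow from the first of the next two propositions, and the upper bounds from the second.

\begin{prop}\label{barrier}
Let $n\geq 3$, let $g$ be a linear form satisfying \eqref{ordered} and let $f=\chi g$. For every $y\in Q_{n-3}$, there is a small nodal domain $D_y$ of $f$ contained in $C_y$. Moreover, $D_y$ can be chosen so that $f$ takes both a positive and a negative value on $C_y\setminus D_y$.
\end{prop}

\begin{prop}\label{recursion}
Let $k\geq 1$ and let $t$ be a linear form with $0<|t|<1$ on $Q_k$. Define a linear form on $Q_3\times Q_k$ by
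\[
g(x,y)=2x_1+x_2+x_3+t(y).
\]
Then $g$ vanishes at no vertex, and the components of $\Gamma_g$ are
\begin{enumerate}
\item one isolated vertex in each cube $C_y$;
\item two further components for each component $K$ of $\Gamma_t$, each having at least $2|K|$ vertices.
\end{enumerate}
In particular, $\kappa(g)=2^k+2\kappa(t)$.
\end{prop}

Both propositions are proved in the next section. We first derive the theorems from them.

\begin{proof}[Proof of Theorem \ref{thm small}]
Write the eigenfunction as $f=\chi g$ and assume \eqref{ordered}. The domains $D_y$ of Proposition \ref{barrier} lie in disjoint cubes, so they are $2^{n-3}$ distinct small nodal domains. Fix $y$ and choose two vertices of $C_y\setminus D_y$ at which $f$ has opposite signs. They belong to none of the domains $D_{y'}$, so they give two more nodal domains.

For the last assertion, apply Proposition \ref{recursion} with $k=n-3\geq 1$ and $t(y)=y_1/2$. Every component of $\Gamma_t$ is an edge. The components of the second kind therefore have at least four vertices, and the small nodal domains of $\chi g$ are exactly the $2^{n-3}$ isolated vertices.
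\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cube}]
The lower bound is part of Theorem \ref{thm small}. For the upper bound, define
\[
u_1=1,\qquad u_2=2,\qquad u_3=3,\qquad u_{k+3}=2^k+2u_k.
\]
We claim that, for every $k\geq 1$, there is a linear form $t$ without zeros on $Q_k$ such that $\kappa(t)=u_k$. For $k=1,2$ take $t=y_1$. For $k=3$ take $t=y_1+y_2+y_3$, for which $\Gamma_t$ consists of a hexagon and two isolated vertices. The step from $k$ to $k+3$ is Proposition \ref{recursion}, applied to a small positive multiple of $t$. Hence $m(n,2,n-1)\leq u_n$.

The numbers $w_k=u_k-2^k/6$ satisfy
\[
w_{k+3}=2w_k,\qquad (w_1,w_2,w_3)=\left(\tfrac23,\tfrac43,\tfrac53\right).
\]
The inequality $w_k\leq 2^{k/3}$ holds for $k=1,2,3$, and so for all $k$. This is the upper bound.

Finally, if a linear form $g$ on $Q_n$ is regarded as a form on $Q_{n+1}$, its graph of sign changes becomes two disjoint copies of $\Gamma_g$. Thus $m(n+1,2,n)\leq 2\,m(n,2,n-1)$, which gives the monotonicity and the existence of $c$.
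\end{proof}

\section{Proof of Propositions \ref{barrier} and \ref{recursion}}\label{section props}

To trap a nodal domain in $C_y$, we use that changing the $j$-th coordinate changes $g$ by $\pm 2a_j$. Consequently,
\begin{equation}\label{no edge}
|g(v)|\geq 2a_j\quad\Longrightarrow\quad \Gamma_g \text{ has no edge at } v \text{ in direction } j.
\end{equation}

\begin{proof}[Proof of Proposition \ref{barrier}]
Write $y=(y_4,\dots,y_n)$ and $\tau=\sum_{j\geq 4}a_jy_j$, so that
\[
g=a_1x_1+a_2x_2+a_3x_3+\tau\qquad\text{on } C_y.
\]
The antipodal map exchanges $C_y$ and $C_{-y}$ and preserves $f$ up to a global sign. We may therefore assume that $\tau\geq 0$.

\smallskip
\emph{First case: $a_2+a_3+\tau\geq a_1$.} The vertex $v=(1,1,1,y)$ satisfies $g(v)\geq 2a_1>0$. By \eqref{ordered} and \eqref{no edge} it is isolated in $\Gamma_g$, and we take $D_y=\{v\}$.

At $(1,1,-1,y)$ we have $g\geq a_1>0$ and $\chi=-\chi(v)$, so the sign of $f$ there is opposite to that of $f(v)$. It remains to find a vertex of $C_y\setminus\{v\}$ at which $f$ has the sign of $f(v)$. If $\tau<a_1+a_2+a_3$, take $(-1,-1,-1,y)$, where $g<0$ and $\chi=-\chi(v)$. Otherwise take $(1,-1,-1,y)$, where $g\geq 2a_1>0$ and $\chi=\chi(v)$.

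\smallskip
\emph{Second case: $a_2+a_3+\tau<a_1$.} Now $g$ has the sign of $x_1$ on all of $C_y$. The edges of $\Gamma_g$ inside $C_y$ are thus the four edges in direction $1$. Consider the one joining
\[
v_+=(1,1,-1,y)\qquad\text{and}\qquad v_-=(-1,1,-1,y).
\]
We have
\[
|g(v_\pm)|\geq a_1-(a_2-a_3)-\tau>2a_3.
\]
By \eqref{ordered} and \eqref{no edge}, there is no edge of $\Gamma_g$ at $v_+$ or $v_-$ in a direction $j\geq 4$. Hence $D_y=\{v_+,v_-\}$ is a nodal domain. Finally, $f$ has opposite signs at $(1,1,1,y)$ and $(1,-1,1,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recursion}]
We write the vertices of $Q_3$ as triples of signs. The form $2x_1+x_2+x_3$ vanishes at $p=(+,-,-)$ and at $-p=(-,+,+)$, and has absolute value at least $2$ at the six other vertices. Since $0<|t|<1$, the form $g$ has the sign of $t(y)$ at $(\pm p,y)$ and the sign of $x_1$ at all other vertices. In particular it has no zeros.

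Suppose that $t(y)>0$. In $C_y$, the form $g$ is negative exactly at $(-,+,-)$, $(-,-,+)$ and $(-,-,-)$. The restriction of $\Gamma_g$ to $C_y$ therefore has three components: the vertex $(+,+,+)$, the edge joining $p$ to $(-,-,-)$, and the path
\[
(+,+,-),\quad (-,+,-),\quad -p,\quad (-,-,+),\quad (+,-,+).
\]
If $t(y)<0$, the picture is the image of this one under $x\mapsto -x$. In both cases, $C_y$ splits into an isolated vertex different from $\pm p$, a component $A_y$ containing $p$ and a component $B_y$ containing $-p$. Both $A_y$ and $B_y$ have at least two vertices.

It remains to add the edges between different cubes. The vertices $(x,y)$ and $(x,y')$ are joined in $\Gamma_g$ if and only if $x=\pm p$ and $yy'$ is an edge of $\Gamma_t$. The isolated vertices thus stay isolated, and the other components of $\Gamma_g$ have vertex sets $\bigcup_{y\in K}A_y$ and $\bigcup_{y\in K}B_y$, where $K$ runs over the components of $\Gamma_t$.
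\end{proof}

\section{Proof of Theorem \ref{thm ternary}}\label{section ternary}

A \emph{line in direction $j$} is a set of three vertices of $H(n,3)$ which agree outside the $j$-th coordinate. Let $S_jf(x)$ be the sum of $f$ over the line in direction $j$ through $x$. Then $L=3n\,\mathrm{Id}-\sum_jS_j$, and each $S_j$ is symmetric and positive semidefinite. The eigenspace $E_n$ of the eigenvalue $3n$ is therefore the space of functions whose sum over every line is zero.

We begin with the lower bound.

\begin{lemma}\label{lemma lower}
If $n\geq 2$, every nonzero $f\in E_n$ has at least three nodal domains.
\end{lemma}

\begin{proof}
Let $v$ be a vertex where $|f|$ is maximal. We may assume that $f(v)=M>0$. The two other values $a,b$ of $f$ on a line through $v$ satisfy $a+b=-M$ and $a,b\geq -M$. Hence $a,b\leq 0$, and $\{v\}$ is a nodal domain.

The line through $v$ in direction $1$ contains a vertex $w$ with $f(w)<0$. The line through $w$ in direction $2$ avoids $v$ and contains a vertex $u$ with $f(u)>0$. The vertices $u,v,w$ lie in three different nodal domains.
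\end{proof}

To attain this bound we add one coordinate at a time. The new function has three layers, with the sign patterns of $f$, of $-f$ and of a translate of $f$. The third layer serves to connect the nodal domains of the first two. The property carried through the induction is the following.

\begin{defn}\label{def admissible}
A function $f\in E_n$ is \emph{admissible} if
\begin{enumerate}
\item it vanishes nowhere;
\item it has exactly three nodal domains, namely a single vertex $v$ of either sign, a positive domain $P$ and a negative domain $N$;
\item among the lines in direction $n$ which avoid $v$, there is one with two positive values and one with two negative values.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lemma base}
There is an admissible function in $E_2$.
\end{lemma}

\begin{proof}
Define $f$ by the matrix
\[
\big(f(i,j)\big)_{0\leq i,j\leq 2}=
\begin{pmatrix}
4&-1&-3\\
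-1&-1&2\\
-3&2&1
\end{pmatrix},
\]
whose rows and columns have sum zero. Its nodal domains are the vertex $v=(0,0)$, the positive path $(1,2),(2,2),(2,1)$ and the negative path $(0,2),(0,1),(1,1),(1,0),(2,0)$. The last two rows give the third condition.
\end{proof}

\begin{lemma}\label{lemma step}
If $E_n$ contains an admissible function, then so does $E_{n+1}$.
\end{lemma}

\begin{proof}
Let $f$ be admissible, with nodal domains $\{v\},P,N$. Put $h(x)=f(x+e_n)$, where $e_n=(0,\dots,0,1)$. Then $h\in E_n$, and its nodal domains are
\[
\{v'\}=\{v-e_n\},\qquad P'=P-e_n,\qquad N'=N-e_n.
\]
The vertices $v$ and $v'$ are distinct and lie on the same line in direction $n$. The two lines in the third condition of Definition \ref{def admissible} therefore avoid both. On the line with two positive values, the pair of signs of $(f,h)$ takes the values $(+,+)$, $(+,-)$ and $(-,+)$. On the other line it takes the value $(-,-)$. Thus
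\begin{equation}\label{four}
P\cap P',\quad P\cap N',\quad N\cap P',\quad N\cap N'\quad\text{are all nonempty.}
\end{equation}

Choose $\varepsilon>0$ such that $\varepsilon|h|<|f|$ everywhere, and define $F$ on $(\Z/3)^n\times\Z/3$ by
\[
F(x,0)=f(x),\qquad F(x,1)=-f(x)-\varepsilon h(x),\qquad F(x,2)=\varepsilon h(x).
\]
Each of these three functions lies in $E_n$ and their sum is zero, so $F\in E_{n+1}$. The function $F$ vanishes nowhere, and its signs on the three layers are those of $f$, $-f$ and $h$. On the line $\{x\}\times\Z/3$, exactly one edge joins two vertices of the same sign. It joins $(x,2)$ to $(x,0)$ if $f(x)h(x)>0$, and to $(x,1)$ if $f(x)h(x)<0$.

The function $F$ is positive on the first of the following sets and negative on the second:
\begin{align*}
A^+&=(P\times\{0\})\cup(N\times\{1\})\cup(P'\times\{2\}),\\
A^-&=(N\times\{0\})\cup(P\times\{1\})\cup(N'\times\{2\}).
\end{align*}
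Each of the six pieces is connected. By \eqref{four}, the piece $P'\times\{2\}$ is joined to $P\times\{0\}$ over a point of $P\cap P'$, and to $N\times\{1\}$ over a point of $N\cap P'$. So $A^+$ is connected. In the same way, points of $N\cap N'$ and of $P\cap N'$ show that $A^-$ is connected.

Only three vertices lie outside $A=A^+\cup A^-$, namely $(v',2)$, $(v,0)$ and $(v,1)$. Since $v'\neq v$, both $(v',0)$ and $(v',1)$ lie in $A$, and $(v',2)$ has the same sign as one of them. Likewise $(v,2)$ lies in $A$, and has the same sign as exactly one of $(v,0)$ and $(v,1)$. Call the other one $V$. It has no neighbour of its own sign on the line $\{v\}\times\Z/3$. It has none in its layer either, because $\{v\}$ is a nodal domain of $f$. Hence $F$ has exactly three nodal domains: $\{V\}$, a positive one containing $A^+$ and a negative one containing $A^-$.

Finally, for $x\neq v$, the line $\{x\}\times\Z/3$ avoids $V$ and carries two values with the sign of $h(x)$. Taking $x\in P\cap P'$ and then $x\in P\cap N'$ gives the third condition for $F$.
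\end{proof}

By Lemmas \ref{lemma base} and \ref{lemma step}, the space $E_n$ contains an admissible function for every $n\geq 2$. Together with Lemma \ref{lemma lower}, this proves Theorem \ref{thm ternary}. \qed

\section{Further comments and related work}\label{section comments}

\subsection{Some questions}
The upper bound $u_n$ from Section \ref{section cube} equals the lower bound $2^{n-3}+2$ for $n=3$ and $n=4$, where the minimum is $3$ and $4$ respectively. For $n\geq 5$ the two bounds differ. What is the constant $c$ of Theorem \ref{thm cube}? By Theorem \ref{thm small}, a proof that $c>1/8$ would have to count nodal domains with more than two vertices. Can one describe the coefficients of the minimizing linear forms when $n$ is large?

\subsection{Some comments on the methods}
Counting components by trapping them in many disjoint small regions is the barrier method. It was used by Nazarov and Sodin \cite{NS} for random spherical harmonics, and in \cite{GW,Ancona} for real algebraic hypersurfaces. In those works a component is trapped with probability bounded from below. In Proposition \ref{barrier} it is always trapped, because the regions are adapted to the three largest coefficients of the eigenfunction.

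Connecting the nodal domains of an eigenfunction by adding a small multiple of another one is an idea that goes back to Stern \cite{Stern} and Lewy \cite{Lewy}. Lemma \ref{lemma step} is a discrete instance of it. Tensor products and translated copies of eigenfunctions of Hamming graphs already appear in the constructions of \cite{VV}.

\end{document}
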